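\documentclass[conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm}
\allowdisplaybreaks

\begin{document}

\title{Spin-tidal coupling in the gravitational-wave phase of binary
neutron stars at next-to-leading order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Waveform models for binary neutron stars often assume that spin and tidal
effects decouple. The coupling is hard to isolate in numerical relativity,
and for adiabatic tides its post-Newtonian (PN) phase has been known only at
the leading, 6.5PN order.

Here we derive the next two orders, 7.5PN and 8PN, of the energy flux and
phase terms that are linear in the spins and in the quadrupolar tidal
deformability. The result holds for quasi-circular binaries with aligned
spins and any mass ratio. The main new ingredients are the spin-tidal mass
and current quadrupoles at next-to-leading order, which we obtain from the
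response of the binary to a corotating external field. The calculation
reproduces the known spin-orbit, tidal, and self-force results with which it
overlaps. For identical stars the 7.5PN term has the sign of the leading
coupling and amounts to 47\% of it in the Fourier phase at
$(M\Omega)^{2/3}=0.1$. We give closed-form corrections for use in tidal
approximants.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A neutron star (NS) in a close binary is deformed by its companion. The
deformation accelerates the inspiral and leaves an imprint of the equation of
state in the gravitational-wave (GW) phase~\cite{FH}. Measurements of this
imprint began with GW170817~\cite{GW170817}. They rely on templates which
also describe how the tides are affected by the rotation of the stars.

Dietrich, Bernuzzi, Br\"ugmann, and Tichy~\cite{DBBT} addressed this question
with convergent simulations of spinning binaries. With phase errors of
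$0.5$--$1.5$~rad they found no appreciable spin-tidal coupling, which
supported the decoupling assumed in the \texttt{NRTidal}
model~\cite{NRTidal}. Numerical schemes and error budgets have advanced since
then, e.g.~\cite{Doulis,Kuan}.

On the analytical side, the tidal phase of non-spinning binaries is known to
7.5PN order~\cite{VFH,HFB,Dones,Mandal}. The leading spin-tidal terms enter
at 6.5PN order and were derived by Abdelsalhin, Gualtieri, and
Pani~\cite{AGP}, see also~\cite{Landry}. They are the terms used in
data-analysis studies~\cite{Castro,Valletta}. Spin corrections to the tidal
\emph{field} are known to high order for small mass
ratios~\cite{BGKerr,BGspin}, but they do not determine the radiation. To our
knowledge no published flux or phase contains the coupling of the spins to
the adiabatic tide beyond 6.5PN order. Spin-dependent mode
frequencies~\cite{Steinhoff} and dissipation~\cite{Balivada} involve other
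stellar parameters and are separate effects.

We extend the coupling that is linear in the spins through 8PN order. The
work is entirely analytical, and its main result is the
phase~\eqref{eq:main} with the coefficients~\eqref{eq:wn} and~\eqref{eq:wt}.

Section~\ref{sec:methods} introduces the model, the near-zone fields, and the
orbits. In Sec.~\ref{sec:radiation} we compute the tidal field, the
multipoles, the flux, and the phase. Section~\ref{sec:accuracy} contains
checks and lists the omitted terms. Section~\ref{sec:applications} applies
the result to templates and to the binaries of~\cite{DBBT}, and
Sec.~\ref{sec:conclusion} summarizes. We set $G=c=1$.

\section{Analytical Methods \& Binary Model}
\label{sec:methods}

\subsection{Binary configurations}

The stars have masses $m_1=XM$ and $m_2=YM$ with $X+Y=1$, and spins
$S_b=\chi_bm_b^2$ along the orbital angular momentum. For orbital frequency
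$\Omega$ we define
\begin{equation}
\nu=XY,\qquad \Delta=Y-X,\qquad u=(M\Omega)^{2/3},\qquad
s_b=\frac{S_b\Omega}{m_b}=\frac{m_b}{M}\chi_b\,u^{3/2}.
\end{equation}
Each star is a pole-dipole particle with the covariant spin condition and
constant $m_b$ and $S_b$. Star 1 also carries the adiabatic tidal action
$\frac{\lambda}{4}\int G_{ij}G^{ij}\,d\tau_1$. Here $-G_{ij}$ is the electric
part of the regularized Riemann tensor, $\tau_1$ is proper time, and
$\lambda=\Lambda_1m_1^5$. We work to first order in the spins and in
\begin{equation}
\tau=\tfrac32\Lambda_1X^4Yu^5 .
\end{equation}
The tide on star 2 is added at the end by exchanging labels.

By linearity we can treat one spin $s=s_b$ at a time. We write $\mu$ for the
mass fraction of the \emph{other} star, so $\mu=Y$ for $s_1$ and $\mu=X$ for
$s_2$. A superscript $(b)$ identifies the spin where needed. The subscripts
$0,1,s,n$ denote the Newtonian, 1PN, leading spin-orbit, and next-to-leading
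spin-orbit coefficients of a quantity.

\subsection{Reduction to a corotating problem}

The conservative problem has a helical Killing vector
$k=\partial_t+\Omega\partial_\varphi$. Let $N=1-\Phi$ be its norm, $h_{ij}$
the spatial metric orthogonal to it, and $\omega_i$ the vorticity of its
orbits. We use corotating coordinates $(x,y,z)$ with $\rho^2=x^2+y^2$, and
place the stars on the $x$-axis at
\begin{equation}
x_1=Yr+c,\qquad x_2=-Xr+c .
\end{equation}
At fixed spin, a star contributes $-m_bN+S_b\Theta$ to the Lagrangian. The
quantity $\Theta=N\omega$ is the rotation rate of the corotating frame
relative to a gyroscope, cf.~\cite{BBL,BD}. Eliminating the field gives the
Fokker Lagrangian $L$. It is stationary in $r$ and $c$, and the energy is
$E=\Omega\,dL/d\Omega-L$. We use three standard facts.

(i) A first-order change of $L$ equals the added term evaluated on the
unperturbed solution. Hence the spin-orbit Lagrangian is $S_b\Theta$ in the
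metric of non-spinning masses~\cite{DJS}, and the tidal Lagrangian is
$\frac{\lambda}{4}NG_{ij}G^{ij}$ in the metric without tides~\cite{BDF}.
Likewise, $-N(\bm x)$ is the derivative of $L$ with respect to an auxiliary
corotating mass at $\bm x$.

(ii) A source multipole is the coupling of the binary to a regular external
vacuum field with the same $(\ell,m)$~\cite{GR,Ross}. We add such a
corotating ``probe'' with amplitude $\epsilon$. By stationarity, the
multipole is proportional to the total derivative $dL/d\epsilon$ at fixed
$\Omega$.

(iii) The Killing identity for $\nabla\nabla k$ gives
$G_{ij}=D_iD_j\Phi/N-\omega^2h_{ij}+\omega_i\omega_j$, where $D_i$ is the
derivative of $h_{ij}$. On the $x$-axis, the reflection symmetries make
$G_{ij}$ diagonal and $\omega_i$ vertical. The vorticity therefore drops out
of the combinations
\begin{equation}
\mathcal A\equiv-G_{\hat z\hat z}=-\frac{D_zD_z\Phi}{Nh_{zz}},\qquad
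3\mathcal B\equiv G_{\hat x\hat x}-G_{\hat y\hat y}
=\frac{D_xD_x\Phi}{Nh_{xx}}-\frac{D_yD_y\Phi}{Nh_{yy}} .
\label{eq:AB}
\end{equation}
Since $G_{ij}$ is trace-free,
$G_{ij}G^{ij}=\frac32(\mathcal A^2+3\mathcal B^2)$.

The only input beyond 1PN order is thus $\Theta$ for corotating point masses
and the probe. Self-fields are removed by dimensional regularization. No
poles occur at our order, and the prescription discards terms that are
scaleless or odd in the distance to the particle.

\subsection{Near-zone fields}

We write
$ds^2=-e^{-2U}(dt+4V_idx^i)^2+e^{2U}(\delta_{ij}+\sigma_{ij})dx^idx^j$ in
non-rotating harmonic coordinates, and set $\bm C=\nabla\times\bm V$. The
gauge-fixed action of~\cite{KS,Levi} gives, to the order required,
\begin{align}
\Box U&=-4\pi\sum m\,(1+\tfrac32v^2-U)\,\delta^3,\nonumber\\
\Box\bm V&=-4\pi\sum m\bm v\,(1+\tfrac12v^2-U)\,\delta^3
-4\nabla\times(U\bm C)+4\nabla(U\nabla\cdot\bm V)+\dot U\nabla U,
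\label{eq:fields}\\
\nabla^2\sigma_{ij}&=-16\pi\sum m\,(v_iv_j-\delta_{ij}v^2)\,\delta^3
-4\,\partial_iU\partial_jU,\nonumber
\end{align}
where $\bm v=\Omega\hat{\bm z}\times\bm x$. The norm and the covariant
spatial components of $k$ are
\begin{align}
\Phi&=\tfrac12v^2+U+\tfrac18v^4+\tfrac32Uv^2-\tfrac12U^2-4\bm V\cdot\bm v,
\nonumber\\
k_i&=(1+2U+2U^2)v_i+\sigma_{ij}v_j-4(1-2U)V_i .
\end{align}
In the orbital plane
$\Theta=\frac12e^{-U}[1-\frac12(\sigma_{xx}+\sigma_{yy})]
N^3[\nabla\times(\bm k/N^2)]_z$. Expanding at the point $(p,0,0)$, with
$v=\Omega p$, we find
\begin{align}
\Theta={}&\Omega+\tfrac12\Omega v^2+2v\,\partial_xU-2(1-4U)C_z
+\tfrac38\Omega v^4+2\Omega v^2U+v^3\partial_xU\nonumber\\
&+v^2C_z-4\Omega vV_y-4v^2\partial_xV_y
+\tfrac12v\,(\partial_x\sigma_{yy}-\partial_y\sigma_{xy}).
\label{eq:Theta}
\end{align}

\emph{One source.} Consider a mass $m$ at $\bm x$, and let $\xi=x-p$,
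$d^2=\xi^2+y^2$, and $R^2=d^2+z^2$. Its compact sources
in~\eqref{eq:fields} contribute
\begin{equation}
m\Omega\Big[-\frac{2d^2}{R^3}\big(1-U(\bm x)\big)+\Omega^2T\Big],\qquad
T=-\frac{2p\xi}{R}-\frac{d^4+p\xi d^2+p^2d^2+2p^2y^2}{R^3}
+\frac{3p^2y^2d^2}{R^5}
\label{eq:T}
\end{equation}
to $\Theta$. The function $T$ is the sum of three parts. Retardation gives
$\partial_\varphi^2(d^2/R)$. The velocity weights in~\eqref{eq:fields} give
$\rho^2(2p\xi-d^2)/R^3$. The higher-order terms of~\eqref{eq:Theta} give
$(2p^2-4px)/R+p^2(2p\xi+d^2-4x\xi+2y^2)/R^3$.

\emph{Two sources.} Take the curl of the equation for $\bm V$ and use
$\nabla\times\nabla\times(U\bm C)=\nabla(\bm C\cdot\nabla U)-\nabla^2(U\bm C)$.
The last term cancels the term $8UC_z$ in~\eqref{eq:Theta}. The remaining
nonlinear contributions add up to
\begin{equation}
K=\nabla^{-2}\Big\{8\,\partial_z(\bm C\cdot\nabla U)
-2\big[\nabla(\dot U+\Omega p\,\partial_yU)\times\nabla U\big]_z\Big\}.
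\label{eq:K}
\end{equation}
Let a second mass $m'$ sit at $\bm x'=(p+\beta,0,0)$, at distance $\varrho$
from $\bm x$. Then $\nabla^{-2}(R|\beta|)^{-1}=\ln(R+|\beta|+\varrho)$, and
\begin{equation}
\nabla_{\bm x}\times\nabla_{\bm x'}\ln(R+|\beta|+\varrho)
=-W\,(\bm x-\bm p)\times(\bm x'-\bm p),\qquad
W=\frac1{R|\beta|\varrho\,(R+|\beta|+\varrho)},
\end{equation}
where $\bm p$ is the field point. Inserting this in~\eqref{eq:K} gives
\begin{equation}
\frac{K}{mm'\Omega}=8\big[(\xi-\beta)^2+y^2\big]W-4\xi\beta W
-8(\xi-\beta)\beta z^2\frac{\partial_RW}{R}
-4\beta^2y^2\frac{\partial_\varrho W}{\varrho}.
\label{eq:Kpair}
\end{equation}
For general $N$-body spin-orbit interactions at this order,
see~\cite{HS,WT}. When one side $l$ of the triangle shrinks, regularization
replaces $W$ by its part even in $l$, which is
$-1/\{l'l''[(l'+l'')^2-l^2]\}$ in terms of the other two sides. For $\beta=0$
this gives $K=-2mm'\Omega d^2/R^4$, which cancels the term $U=m'/R$
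in~\eqref{eq:T}. Half of the limit $\varrho\to0$ gives the self-term
$m^2\Omega/(2R^2)$.

\emph{The $(2,2)$ probe.} Let $P=x^2-y^2$, with time derivatives acting as
$-\Omega\partial_\varphi$. The regular harmonic-gauge solution is
\begin{align}
U_e&=\epsilon P\,(1-\tfrac27\Omega^2|\bm x|^2),\qquad
\bm V_e=\tfrac{\epsilon}{21}\big(|\bm x|^2\nabla\dot P-5\bm x\dot P\big),
\nonumber\\
\bm C_e&=\tfrac{\epsilon}{3}(1-\tfrac27\Omega^2|\bm x|^2)\,
\bm x\times\nabla\dot P,\qquad
\sigma^e_{ij}=\tfrac{\epsilon}{189}|\bm x|^9\,
\partial_i\partial_j(\ddot P/|\bm x|^5).
\end{align}
Only $U_e$ and $\bm C_e$ are needed beyond leading order.
By~\eqref{eq:Theta}, the probe alone adds
$\epsilon(\frac43\Omega p^2+\frac{10}7\Omega^3p^4)$ to $\Theta$.

For its cross term with a mass we use
$\nabla^{-2}(F/R)=\frac12R\bar F$. Here $F$ is a harmonic polynomial and
$\bar F$ is its average on the segment from the source to the field point.
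Differentiating with respect to the source position shows that a harmonic,
divergence-free vector obeys
\begin{equation}
\nabla^{-2}(\bm F\cdot\nabla R^{-1})
=\frac1{2R}\int_{\bm x}^{\bm p}\bm F\cdot d\bm l .
\label{eq:line}
\end{equation}
Every cross term in~\eqref{eq:K} is of this form or is a source derivative of
it. In units of $\epsilon m\Omega$, the two terms of~\eqref{eq:K} give
\[
-\frac{4(x^2+px-y^2)}{3R}+\frac{4z^2[(x+p)(x-\frac23p)-y^2]}{R^3}
\qquad\text{and}\qquad-\frac{4(x\xi-y^2)}{R}.
\]
Adding the term $U=\epsilon P$ in~\eqref{eq:T}, the total is
$\epsilon m\Omega T_e$ with
\begin{equation}
T_e=\frac{2Pd^2}{R^3}+\frac{8px-16P}{3R}
+\frac{4z^2[(x+p)(x-\frac23p)-y^2]}{R^3}.
\label{eq:Te}
\end{equation}

\subsection{Circular orbits in the probe field}

We define $r_0$ by $(\Omega^2+2\epsilon)r_0^3=M$ and work to first order in
$e=\epsilon/\Omega^2$. The PN parameter is
\begin{equation}
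\gamma=M/r_0=u\,(1+\tfrac23e).
\end{equation}
We measure masses in $M$, lengths in $r_0$, and squared frequencies in
$M/r_0^3$, so that $\Omega^2=1-2e$. Dropping $-M+\Omega(S_1+S_2)$, the
Lagrangian without tides is
$M\gamma[\nu(\frac12r^2+1/r)+\frac12c^2+\gamma L_1+s(L_s+\gamma L_n)]$.
With $b'$ the companion of star $b$, the preceding formulas give
\begin{align}
L_1&=(\tfrac18-\tfrac e{21})(Xx_1^4+Yx_2^4)
+\frac\nu r\Big[(\tfrac32-4e)(x_1^2+x_2^2)-(\tfrac72-7e)x_1x_2
-\frac1{2r}\Big],\nonumber\\
L_s&=(\tfrac12+\tfrac e3)m_bx_b^2-2\nu/r,\\
L_n&=(\tfrac38-\tfrac e{14})m_bx_b^4
+\frac\nu r\Big[(1-2e)x_b^2-(1-\tfrac{14e}3)x_bx_{b'}
-(1+\tfrac{4e}3)x_{b'}^2+\frac{\mu}{2r}\Big].\nonumber
\end{align}
Stationarity in $c$ requires
\begin{equation}
c=-\gamma\nu\Delta\big[(\tfrac12-\tfrac{4e}{21})r^3-\tfrac12-e\big]
+\nu(1+\tfrac{2e}3)(s_2-s_1)\,r .
\label{eq:c}
\end{equation}
The term of order $\gamma s$ in $c$ is never needed. Eliminating $c$ leaves
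$M\nu\gamma[\frac12r^2+1/r+\gamma\ell_1+s(\ell_s+\gamma\ell_n)]$, where
\begin{align}
\ell_1={}&(\tfrac18-\tfrac e{21})(1-3\nu)r^4
+\big[\tfrac{3+\nu}2+e(\nu-4)\big]r-\frac1{2r^2},\qquad
\ell_s=(\tfrac12+\tfrac e3)\mu r^2-\frac2r,\nonumber\\
\ell_n={}&\big[\tfrac12\mu-\tfrac32\mu^2+\tfrac{11}8\mu^3
+\tfrac e{14}(2\mu-6\mu^2+3\mu^3)\big]r^4+\frac\mu{2r^2}\\
&+\big[-1+\tfrac52\mu+\tfrac12\mu^2-\mu^3
-\tfrac e3(4+10\mu-16\mu^2+8\mu^3)\big]r .\nonumber
\end{align}
Write $r=1+\gamma r_1+s(r_s+\gamma r_n)$, and let primes denote derivatives
at $r=1$. Stationarity in $r$ gives
\begin{equation}
r_1=-\tfrac13\ell_1'=-1+\tfrac\nu3+\tfrac e{63}(88-33\nu),\qquad
r_s=-\tfrac13\ell_s'=-\tfrac{2+\mu}3-\tfrac29e\mu ,
\label{eq:r}
\end{equation}
and $-3r_n=\ell_n'+\ell_1''r_s+\ell_s''r_1-6r_1r_s$. The coefficient of
$\gamma s$ in $r^{-3}$ is therefore
\begin{equation}
Z=12r_1r_s-3r_n=\tfrac13(24+16\mu-14\mu^2+10\mu^3)
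+\tfrac e{63}(-764+5\mu+82\mu^2-160\mu^3).
\end{equation}
The stationary value of the point-particle Lagrangian is
\begin{equation}
L^P=M\nu\gamma\big[\tfrac32+\gamma\ell_1+s\ell_s
+\gamma s(\ell_n-3r_1r_s)\big]_{r=1}.
\label{eq:LP}
\end{equation}

\section{Tidal Field \& Gravitational Radiation}
\label{sec:radiation}

\subsection{Tidal field}

In this subsection $a=x_1$ and $p=x_2$. By fact~(i), the spin part of
$\Phi(\bm x)$ is $S_b$ times the contribution to $\Theta$ of a unit mass at
$\bm x$. In ordinary units, the regular part of $\Phi$ near star 1 is
\begin{align}
\Phi={}&\tfrac12\Omega^2\rho^2+\epsilon P+\frac{m_2}R
+\tfrac18\Omega^4\rho^4
+\epsilon\Omega^2P\,(\tfrac{19}{42}\rho^2-\tfrac{22}{21}z^2)\nonumber\\
&+\frac{m_2}R\Big[\Omega^2\Big(\tfrac32\rho^2+\tfrac32p^2-\tfrac72xp
-\frac{p^2y^2}{2R^2}\Big)-\frac{m_1}r-\frac{m_2}{2R}
-\epsilon(P+p^2)\Big]\nonumber\\
&+S_2\Omega\Big[-\frac{2d^2}{R^3}+\Omega^2T+\epsilon T_e
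+\frac{m_1}{r^4}\big(r^2-r\eta-\eta^2-\tfrac94y^2-\tfrac34z^2\big)\Big]
\nonumber\\
&+S_1\Omega\,\frac{m_2}{r^4}
\big(-3r\eta+4\eta^2-\tfrac72y^2-\tfrac12z^2\big),
\label{eq:Phi}
\end{align}
where $\eta=x-a$. The last two polynomials are Taylor expansions to second
order about star 1. The first is the part of~\eqref{eq:Kpair} even in
$\varrho$, with $\beta=r$. For the second, the field point
in~\eqref{eq:Kpair} is star 1 and $\beta=-r$. We keep the part even in the
distance to star 1, and add the term $2m_2/(rR)$ which comes from the factor
$1-U$ of $m_2$ in~\eqref{eq:T}.

We return to scaled units. The Hessian $(\Phi_{xx},\Phi_{yy},\Phi_{zz})$ at
star 1 has the Newtonian part $(1+2Y/r^3,\,1-4e-Y/r^3,\,-Y/r^3)$ and the
leading spin part $Ys_2(-4,2,6)/r^3$. Its explicit terms of order $\gamma s$
are $Y\gamma s_1X\,(8,-7,-1)$ and $Y\gamma s_2$ times
\begin{align}
xx:&\quad-2X-2X^2+\tfrac83eX^2,\nonumber\\
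yy:&\quad-1-\tfrac{15}2X+3X^2+e\,(12+2X-\tfrac{16}3X^2),\\
zz:&\quad3-\tfrac{13}2X+3X^2+e\,(\tfrac43-\tfrac{14}3X-4X^2).\nonumber
\end{align}

The spatial metric is $h_{ij}=(1+2U)\delta_{ij}+v_iv_j$ plus a spin term. In
the rest frame of star 2 its spin generates $V_y=S_2/(2r^2)$ at star 1. A
boost by the relative velocity $\Omega r$ turns this into
$\delta h_{yy}=-4S_2\Omega/r$. Hence
\begin{align}
(Nh_{xx})^{-1}=(Nh_{zz})^{-1}
&=1+\gamma\big[(\tfrac12-2e)a^2-Y(1+2s_2)/r\big],\nonumber\\
(Nh_{yy})^{-1}&=1+\gamma\big[-\tfrac12a^2-Y(1-2s_2)/r\big].
\end{align}
The Christoffel symbols in~\eqref{eq:AB} multiply $\partial_x\Phi$. The
equation of motion $m_1\partial_x\Phi+S_1\partial_x\Theta=0$ gives
$\partial_x\Phi=-Ys_1(3+\frac23e)$. We may substitute this value, because by
fact~(i) only the on-shell tidal Lagrangian matters. It is then enough to
know
$\Gamma^x_{xx}=\Gamma^x_{yy}=-\Gamma^x_{zz}=-\gamma Y(1-2e)$.

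With $A=\mathcal A/Y$ and $B=\mathcal B/Y$, Eq.~\eqref{eq:AB} becomes
\begin{align}
A&=(1-6s_2)r^{-3}+\gamma(\hat A_1+s\hat A_n),\qquad
B=(1-2s_2)r^{-3}+\frac{4e}{3Y}+\gamma(\hat B_1+s\hat B_n),\nonumber\\
N&=1-\gamma\big[\tfrac12a^2+Y(1-2s_2)/r\big],
\label{eq:off}
\end{align}
where
\begin{align*}
\hat A_1&=\frac{44ea^2}{21Y}
+\frac{(2-6e)a^2-(\frac72-7e)ap+(\frac32-4e)p^2}{r^3}-\frac{2-X}{r^4},\\
3\hat B_1&=\frac{(14-18e)a^2}{7Y}
-\frac{(1+8e)a^2-(\frac52+7e)ap+(\frac32+8e)p^2}{r^3}-\frac{7-4X}{r^4},\\
\hat A_n^{(1)}&=-3+4X+\tfrac{16}3eY,\qquad 3\hat B_n^{(1)}=15X,\\
\hat A_n^{(2)}&=-2+\tfrac{17}2X-6X^2+\tfrac e3(32-58X+48X^2),\\
3\hat B_n^{(2)}&=\tfrac72X-6X^2+e\,(4-18X+16X^2).
\end{align*}

We now insert the orbit~\eqref{eq:c},~\eqref{eq:r}. Let $c_s$ be the
coefficient of $s$ in $c$ at $r=1$. Then
\[
A_n=Z+\hat A_n+(r_s\partial_r+c_s\partial_c)\hat A_1+18r_1\delta_{b2},\qquad
B_n=Z+\hat B_n+(r_s\partial_r+c_s\partial_c)\hat B_1+6r_1\delta_{b2}.
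\]
The on-shell coefficients in the expansion in $\gamma$ and $s$ are
\begin{align}
A_1&=3-\tfrac12X+X^2+\tfrac e{21}(-170+94X-96X^2),\nonumber\\
B_1&=1-\tfrac12X+X^2+\tfrac e{21}(-162+114X-96X^2),\qquad
N_1=-Y-\tfrac12Y^2,\nonumber\\
A_s^{(1)}&=B_s^{(1)}=3-X+\tfrac23eY,\qquad
A_s^{(2)}+4=B_s^{(2)}=X+\tfrac23eX,\nonumber\\
A_n^{(1)}&=\tfrac13(9+9X+14X^2-10X^3)
+\tfrac e{63}(-1227+931X-1237X^2+601X^3),\nonumber\\
B_n^{(1)}&=\tfrac13(3+23X+14X^2-10X^3)
+\tfrac e{63}(-1051+891X-1317X^2+601X^3),\nonumber\\
A_n^{(2)}&=\tfrac13(-48+62X-48X^2+10X^3)
+\tfrac e{63}(1064-1749X+2208X^2-601X^3),\nonumber\\
B_n^{(2)}&=\tfrac13(-16+32X-24X^2+10X^3)
+\tfrac e{63}(-192-925X+1220X^2-601X^3),\nonumber\\
N_n^{(1)}&=-\tfrac23\nu X+\tfrac49e\nu Y,\qquad
N_n^{(2)}=\tfrac13Y(6-5X+2X^2)-\tfrac29e\nu(3-2X).
\label{eq:on}
\end{align}

\subsection{Dominant mode}

The tidal Lagrangian is
\begin{equation}
L^T=M\nu u\,\tau\,(\gamma/u)^6J,\qquad J=\tfrac14N(A^2+3B^2).
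\label{eq:LT}
\end{equation}
We normalize each source multipole by its Newtonian test-mass value and write
it as $\hat h_{\ell m}=h^P_{\ell m}+\tau h^T_{\ell m}$. By fact~(ii),
\begin{equation}
\hat h_{22}=\frac1{M\nu u}\,\frac{d(L^P+L^T)}{de}\Big|_{e=0},
\end{equation}
where the derivative also acts on $\gamma$. Substituting~\eqref{eq:LP}
and~\eqref{eq:on} gives the first block of Table~\ref{tab:modes}. For the
energy we need $J$ at $e=0$:
\begin{align}
J_0&=1,\qquad J_1=\tfrac32+X+\tfrac32X^2,\qquad
J_s^{(1)}=6-2X,\qquad J_s^{(2)}=-2Y,\nonumber\\
J_n^{(1)}&=3+22X+\tfrac{26}3X^2-7X^3,\qquad
J_n^{(2)}=-17+\tfrac{59}3X-\tfrac{47}3X^2+7X^3 .
\end{align}

\begin{table}[t]
\centering
\caption{Source multipoles $\hat h_{\ell m}=h^P_{\ell m}+\tau h^T_{\ell m}$.
Each row gives the coefficient of the monomial in the second column. The row
marked $\dagger$ is quoted from the literature.}
\label{tab:modes}
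\renewcommand{\arraystretch}{1.25}
\begin{tabular}{cc|l|l}
\hline\hline
$(\ell,m)$ & term & $h^P_{\ell m}$ & $h^T_{\ell m}$\\
\hline
$(2,2)$ & $1$ & $1$ & $(6-4X)/Y$\\
 & $u$ & $(-107+55\nu)/42$ & $(-202+560X-340X^2+45X^3)/(21Y)$\\
 & $s_1$ & $(2Y-4)/3$ & $(94-110X+28X^2)/(3Y)$\\
 & $s_2$ & $(2X-4)/3$ & $(-24+58X-28X^2)/(3Y)$\\
 & $us_1$ & $(-160+45Y+244Y^2-132Y^3)/63$
   & $(-1567+5847X-4625X^2+667X^3+98X^4)/(21Y)$\\
 & $us_2$ & $(-160+45X+244X^2-132X^3)/63$
   & $(-4154+6357X-2638X^2+813X^3-294X^4)/(63Y)$\\
\hline
$(2,1)$ & $1$ & $\Delta$ & $9-12X$\\
 & $u\ (\dagger)$ & $\Delta(-17+20\nu)/28$ & $(15+203X-130X^2-220X^3)/14$\\
 & $(s_1-s_2)/u$ & $3/2$ & $3$\\
 & $s_1$ & $(-79+53X+33X^2)/14$ & $(534-1285X+618X^2)/14$\\
 & $s_2$ & $(-7+119X-33X^2)/14$ & $(-413+980X-618X^2)/14$\\
\hline
$(3,3)$ & $1$ & $\Delta$ & $12Y$\\
 & $s_1$ & $(-3+2X+5X^2)/2$ & $45-98X+35X^2$\\
 & $s_2$ & $(-4+12X-5X^2)/2$ & $-20+64X-35X^2$\\
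\hline
$(3,1)$ & $1$ & $\Delta$ & $12Y$\\
 & $s_1$ & $(5-14X+13X^2)/2$ & $69-146X+59X^2$\\
 & $s_2$ & $(-4+12X-13X^2)/2$ & $-36+64X-59X^2$\\
\hline
$(3,2)$ & $1$ & $1-3\nu$ & $16-32X+24X^2$\\
 & $(Ys_1+Xs_2)/u$ & $2$ & $8$\\
\hline\hline
\end{tabular}
\end{table}

\subsection{Subdominant modes}

For the other modes we set $e=0$ and use the tidal displacement of the orbit.
Adding~\eqref{eq:LT}, with the expressions~\eqref{eq:off}, to the Lagrangian
and varying $r$ and $c$ gives
\begin{align}
\frac{\delta r}r&=2\tau\Big[1+\frac{3+45X+2X^2}{12}\,u
+\frac{21-5X}3\,s_1+\frac{5X-2}3\,s_2\Big],\nonumber\\
\delta c&=\nu(s_2-s_1)\,\delta r-\tau\nu u\,(\tfrac92-5X).
\end{align}
Suppose a probe adds $\nu\mathcal M(r,c)$ to the point-particle Lagrangian
and changes the tidal field by $\delta\mathcal A$ and $\delta\mathcal B$.
Then, at the orders needed,
\begin{equation}
h^P=\mathcal M,\qquad
\tau h^T=\delta r\,\partial_r\mathcal M+\delta c\,\partial_c\mathcal M
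+\frac\tau{2Y}\,(A\,\delta\mathcal A+3B\,\delta\mathcal B).
\label{eq:sub}
\end{equation}

\emph{Mass octupole.} The probes are $U_e=x^3-3xy^2$ for $m=3$ and
$U_e=x(\rho^2-4z^2)$ for $m=1$, with
$\bm C_e=\frac14\bm x\times\nabla\dot U_e$. Equation~\eqref{eq:Theta} gives
$\delta\Theta=(6-\frac12m^2)\Omega p^3$, so
\begin{equation}
\mathcal M_{3m}=\Delta r^3+3r^2c+(6-\tfrac12m^2)(Y^2s_1-X^2s_2)\,r^3 .
\end{equation}
The pair $(\delta\mathcal A,3\delta\mathcal B)$ equals $(0,12a)$ for $m=3$
and $(8a,4a)$ for $m=1$.

\emph{Current octupole.} The probe is
$\bm V_e=\bm x\times\nabla(zP)/(4\Omega)$. It gives
$\delta\Phi=P(\rho^2-2z^2)$ and $\delta\Theta=2p^2/\Omega$, so
\begin{equation}
\mathcal M_{32}=(1-3\nu)r^4+2(Ys_1+Xs_2)\,r^2/u,\qquad
(\delta\mathcal A,3\delta\mathcal B)=(4a^2,12a^2).
\end{equation}

\emph{Current quadrupole.} Here the spin terms are needed at next-to-leading
order. The probe is
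\begin{equation}
\bm V_e=\frac{\bm x\times\nabla(xz)}{4\Omega}
\Big(1-\frac{\Omega^2|\bm x|^2}{14}\Big),\qquad
\sigma^e_{ij}=\tfrac27\big(|\bm x|^2\partial_{(i}\dot V^e_{j)}
-5x_{(i}\dot V^e_{j)}\big).
\end{equation}
It gives $\delta\Phi=x(\rho^2-z^2)$ and
$\delta\Theta=3p/(2\Omega)+\frac{13}7\Omega p^3$. By~\eqref{eq:K}
and~\eqref{eq:line}, its cross term with a mass is
$K=(3m/\Omega)(xz^2/R^3-p/R)$. Therefore
\begin{align}
\mathcal M_{21}={}&\Delta r^3+3r^2c
+\frac3{2u}\Big[(s_1-s_2)r+(Xs_1+Ys_2)\frac c\nu\Big]\nonumber\\
&+\tfrac{13}7(Y^2s_1-X^2s_2)\,r^3-3(Ys_1-Xs_2),\\
\delta\mathcal A={}&2a-\tfrac32Ys_1+(9X-6)Ys_2,\qquad
3\delta\mathcal B=4a+9\nu s_2 .\nonumber
\end{align}
In the last line the $s_2$ terms come from the Hessian of $K$. The $s_1$ term
is the Christoffel term, since the probe shifts $\partial_x\Phi$ by
$-3s_1/(2u)$. We have left out the non-spinning 1PN part of this mode, which
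is known. We take it from~\cite{Blanchet} and from Eq.~(30) of~\cite{Gamba},
which is based on~\cite{HFB}.

Equation~\eqref{eq:sub} now yields the rest of Table~\ref{tab:modes}.

\subsection{Energy flux and phase}

The flux is~\cite{Blanchet}
\begin{equation}
\mathcal F=\tfrac{32}5\nu^2u^5\sum_{\ell,m}\alpha_{\ell m}
(1+2\pi m\,u^{3/2})\,\hat h_{\ell m}^2
\equiv\tfrac{32}5\nu^2u^5\Big(F+\frac{2\tau}Yf\Big),
\label{eq:flux}
\end{equation}
with weights
$(\alpha_{22},\alpha_{21},\alpha_{33},\alpha_{31},\alpha_{32})
=(1,\frac u{36},\frac{1215u}{896},\frac u{8064},\frac{5u^2}{63})$.
Spin enters mass multipoles at order $s$ and current multipoles at order
$s/u$. All other modes therefore contribute spin terms only from order
$su^2$. The factor $1+2\pi mu^{3/2}$ is the leading tail. At order $su^{3/2}$
the interaction of the mass quadrupole with the spin also changes the
waveform. That term is in quadrature with the leading one and does not affect
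the flux, as for point particles~\cite{BBF}.

From Table~\ref{tab:modes}, the coefficients of $1$, $u$, $s$, and $us$ are
$F_0=1$ and
\begin{align}
F_1&=-\tfrac{1247}{336}-\tfrac{35}{12}\nu,\qquad
F_s=-\tfrac{11}4+\tfrac32\mu,\qquad
F_n=\tfrac1{144}(-531+3218\mu-4060\mu^2+1256\mu^3),\nonumber\\
f_0&=6-4X,\qquad f_1=\tfrac1{84}(-704-1803X+4501X^2-2170X^3),\\
f_s^{(1)}&=\tfrac1{24}(667-939X+304X^2),\qquad
f_s^{(2)}=\tfrac1{24}(-395+715X-304X^2).\nonumber
\end{align}
The new 7.5PN coefficients of the flux are
\begin{align}
f_n^{(1)}&=\tfrac1{1008}
(-109746+124661X+237093X^2-380044X^3+128772X^4),\nonumber\\
f_n^{(2)}&=\tfrac1{1008}
(-109448+356611X-581031X^2+456736X^3-128772X^4).
\label{eq:fn}
\end{align}
The tails add the following terms, with the upper sign for $s_1$:
\begin{equation}
F_{\rm tail}=\pi u^{3/2}\big[4+s\,(4F_s\mp\tfrac16\Delta)\big],\qquad
f_{\rm tail}=\pi u^{3/2}
\big[4f_0+s\,\big(4f_s\mp\tfrac1{12}Y(11-16X)\big)\big].
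\end{equation}

At fixed spins, a term $u^k$ in $L$ contributes $(\frac23k-1)u^k$ to $E$.
Equations~\eqref{eq:LP} and~\eqref{eq:LT} then give
$dE/du=-\frac12M\nu\,(\mathcal E-\tau g)$, with
\begin{align}
\mathcal E&=1-\tfrac{9+\nu}6u+s\big[\tfrac{20-5\mu}3
+u\,(28-\tfrac{266}9\mu+\tfrac{112}9\mu^2-\tfrac7{18}\mu^3)\big],\nonumber\\
g&=36+\tfrac{154}3uJ_1+s\,(60J_s+\tfrac{238}3uJ_n).
\end{align}
Energy balance, $\dot E=-\mathcal F$, determines the inspiral through
\begin{equation}
\frac{dt}{du}=\frac{5M}{64\nu u^5}\Big(\frac{\mathcal E}F-\frac\tau Yw\Big),
\qquad w=\frac{Yg}F+\frac{2f\mathcal E}{F^2}.
\label{eq:balance}
\end{equation}
The leading term of $w$ is $w_0=48-44X$. Its part linear in spin is
$s\,(w_s+uw_n+u^{3/2}w_t)$, where
\begin{equation}
w_s^{(1)}=\tfrac1{12}(6607-6639X+648X^2),\qquad
w_s^{(2)}=\tfrac1{12}(1105-81X-648X^2),
\label{eq:ws}
\end{equation}
\begin{align}
w_n^{(1)}&=\tfrac1{2016}
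(5844785+1959047X-7078884X^2+111440X^3+207200X^4),\nonumber\\
w_n^{(2)}&=\tfrac1{2016}
(652007+1496041X-2038196X^2+617568X^3-207200X^4),
\label{eq:wn}
\end{align}
\begin{equation}
w_t^{(1)}=-\tfrac\pi6(13165-13133X+1208X^2),\qquad
w_t^{(2)}=-\tfrac\pi6(2259-307X-1208X^2).
\label{eq:wt}
\end{equation}

In the stationary phase approximation the Fourier phase obeys
$d^2\psi/d\Omega^2=2/\dot\Omega$. A term $u^k$ in the parentheses
of~\eqref{eq:balance} thus contributes
$\frac3{128\nu}\frac{40}{(2k-5)(2k-8)}u^{k-5/2}$ to $\psi$. The spin-tidal
phase is
\begin{equation}
\boxed{\;\psi_{ST}=-\frac{9\Lambda_1X^4}{256\,\nu}\,u^4
\sum_{b=1,2}\frac{m_b}M\chi_b
\Big[w_s^{(b)}+\frac47w_n^{(b)}u+\frac5{11}w_t^{(b)}u^{3/2}+O(u^2)\Big]
+(1\leftrightarrow2).\;}
\label{eq:main}
\end{equation}
The three terms are of 6.5PN, 7.5PN, and 8PN order. The last two are new.

\section{Verification \& Error Budget}
\label{sec:accuracy}

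We know of no independent value for~\eqref{eq:fn} or~\eqref{eq:wn}. Their
ingredients can be tested in five ways, none of which was used to fix a
coefficient.

(I) \emph{Spin without tides.} The coefficient $F_n$ equals the known 2.5PN
spin-orbit flux for all mass ratios~\cite{BMB}, and $h^P_{21}$ agrees
with~\cite{BFH}. This tests~\eqref{eq:Theta} and all the probes, including
their nonlinear couplings on the axis. At $e=0$, $N_n$ is the spin-orbit
redshift of~\cite{BBL}.

(II) \emph{Tides without spin.} The coefficients $J_1$, $f_0$, and $f_1$
reproduce Eqs.~(2.11) and~(3.7) of~\cite{VFH}. This tests the extraction of
tidal radiation from~\eqref{eq:AB} beyond Newtonian order.

(III) \emph{Leading spin-tidal coupling.} The first term of~\eqref{eq:main}
equals the one in Eqs.~(15) and~(19) of~\cite{AGP}, for both spins.

(IV) \emph{Self-force.} Let $q=m_1/m_2$ and $\bar u=(m_2\Omega)^{2/3}$. The
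vertical and radial eigenvalues of $-m_2^2G_{ij}$ are $\bar u^3YA$ and
$-\frac12\bar u^3Y(A+3B)$. By~\eqref{eq:on} at $e=0$, their terms of order
$q\chi_2$ are
\[
5\bar u^{9/2}+26\bar u^{11/2}\qquad\text{and}\qquad
-4\bar u^{9/2}-\tfrac{95}3\bar u^{11/2},
\]
in agreement with Eq.~(3.14) and Table~I of~\cite{BGKerr}, respectively. At
order $qs_1$ we find $(-4+2\bar u)\bar u^3$ for the vertical eigenvalue and
$-2+15\bar u$ for $\ln(N^4G_{ij}G^{ij})$. Both agree with~\cite{BGspin}.
This tests~\eqref{eq:Kpair} and its regularization at next-to-leading order.

(V) \emph{Gauge invariance.} A dipole probe, $P=x$, is pure gauge and
translates the binary by $-\epsilon/\Omega^2$. For this probe the steps
leading to~\eqref{eq:Te} give $T_e=-2\xi d^2/R^3$. The net change of the
terms $\Omega^2T+\epsilon T_e$ in~\eqref{eq:Phi} is $\epsilon$ times
\[
T_e-\partial_pT\big|_\xi=\frac{2\xi}R+\frac{(2p-\xi)d^2+4py^2}{R^3}
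-\frac{6py^2d^2}{R^5}.
\]
This is exactly the change of $-2d^2/R^3$ when both points are displaced by
$\epsilon\,(\frac12(\rho^2-z^2),0,xz)$. The same displacement accounts for
the change of the 1PN terms. This tests the probe calculation away from the
axis.

The remainder in~\eqref{eq:main} is of 8.5PN order. The result is the
coefficient of $\Lambda\chi$ only. It does not include terms quadratic in the
spins, which begin at 7PN order. It also excludes terms governed by other
response coefficients, such as magnetic and rotational Love
numbers~\cite{AGP} and the rotational splitting of the
$f$-mode~\cite{Steinhoff}. To first order in those coefficients, they add to
the phase without changing~\eqref{eq:main}. They need not be small near
merger.

\section{Applications}
\label{sec:applications}

\subsection{Template corrections}

Equation~\eqref{eq:main} has no fitted parameters. It can be added to any
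frequency-domain approximant whose adiabatic tidal phase is independent of
the spins. For equal masses and deformabilities, the coupling constant
of~\cite{DBBT} is $\kappa^T_{\rm eff}=3\Lambda/16$. At $X=\frac12$ we have
$\sum_bw_s^{(b)}=1088/3$ and $\sum_bw_n^{(b)}=20959/7$. With
$\bar\chi=(\chi_1+\chi_2)/2$,
\begin{equation}
\psi_{ST}=-\kappa^T_{\rm eff}\,\bar\chi\,u^4
\Big[17+\frac{62877}{784}u-\frac{340\pi}{11}u^{3/2}\Big].
\end{equation}
The leading tidal phase is $-\frac{39}4\kappa^T_{\rm eff}u^{5/2}$, so aligned
spins strengthen the tidal dephasing. The 7.5PN term is $4.72\,u$ times the
6.5PN term. At $u=0.1$ it adds 47\% to the leading coupling, and the tail
removes 18\%.

\subsection{Size of the coupling in simulated binaries}

Reference~\cite{DBBT} studies the time-domain GW phase $\phi$ as a function
of $\hat\omega=2M\Omega$. Integrating $\dot\phi=2\Omega$
with~\eqref{eq:balance} gives
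\begin{equation}
\phi_{ST}=-\kappa^T_{\rm eff}\,\bar\chi\,u^4
\Big[\frac{85}3+\frac{20959}{112}u-\frac{2720\pi}{33}u^{3/2}\Big].
\label{eq:phi}
\end{equation}
Table~\ref{tab:phase} evaluates this formula for the spinning configurations
of that work. The totals are at most about $0.5$~rad, which is consistent
with the coupling not being resolved there. At these frequencies the 7.5PN
term is almost as large as the leading one. The series thus converges slowly,
and the table indicates the size of the effect without bounding it.

\begin{table}[t]
\centering
\caption{Terms of Eq.~\eqref{eq:phi} in radians, accumulated from
$\hat\omega=0.04$ to $0.10$, for the parameters of~\cite{DBBT}.}
\label{tab:phase}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lcc|ccc|c}
\hline\hline
EOS & $\kappa^T_{\rm eff}$ & $\bar\chi$ & 6.5PN & 7.5PN & 8PN & total\\
\hline
MS1b & 288 & $\pm0.099$ & $\mp0.25$ & $\mp0.23$ & $\pm0.12$ & $\mp0.36$\\
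MS1b & 288 & $0.149$ & $-0.38$ & $-0.35$ & $+0.18$ & $-0.55$\\
H4 & 190 & $0.141$ & $-0.24$ & $-0.22$ & $+0.11$ & $-0.34$\\
SLy & 73.5 & $0.052$ & $-0.03$ & $-0.03$ & $+0.02$ & $-0.05$\\
SLy & 73.5 & $0.106$ & $-0.07$ & $-0.06$ & $+0.03$ & $-0.10$\\
\hline\hline
\end{tabular}
\end{table}

\section{Conclusion}
\label{sec:conclusion}

We derived the 7.5PN and 8PN terms of the GW flux and phase that are linear
in the aligned spins and in the quadrupolar tidal deformability, for any mass
ratio. Helical symmetry reduces the problem to the precession rate of a
gyroscope among corotating masses in an external field, and all required
integrals are elementary.

The new terms are a substantial correction to the leading coupling in the
late inspiral. They fix the low-frequency behavior of this part of the phase
for spin-dependent tidal approximants. They can also be subtracted from
simulation data when the spin dependence of dynamical tides is calibrated.

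\begin{thebibliography}{99}
\bibitem{FH} \'E.~\'E.~Flanagan and T.~Hinderer, Phys. Rev. D 77, 021502 (2008).
\bibitem{GW170817} B.~P.~Abbott et al., Phys. Rev. Lett. 119, 161101 (2017).
\bibitem{DBBT} T.~Dietrich, S.~Bernuzzi, B.~Br\"ugmann, and W.~Tichy, arXiv:1803.07965.
\bibitem{NRTidal} T.~Dietrich, S.~Bernuzzi, and W.~Tichy, Phys. Rev. D 96, 121501 (2017).
\bibitem{Doulis} G.~Doulis, F.~Atteneder, S.~Bernuzzi, and B.~Br\"ugmann, Phys. Rev. D 106, 024001 (2022).
\bibitem{Kuan} H.-J.~Kuan et al., arXiv:2506.02115.
\bibitem{VFH} J.~Vines, \'E.~\'E.~Flanagan, and T.~Hinderer, arXiv:1101.1673.
\bibitem{HFB} Q.~Henry, G.~Faye, and L.~Blanchet, arXiv:2005.13367.
\bibitem{Dones} E.~Dones, Q.~Henry, and L.~Bernard, arXiv:2412.14249.
\bibitem{Mandal} M.~K.~Mandal, P.~Mastrolia, R.~Patil, and J.~Steinhoff, arXiv:2412.01706.
\bibitem{AGP} T.~Abdelsalhin, L.~Gualtieri, and P.~Pani, arXiv:1805.01487.
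\bibitem{Landry} P.~Landry, arXiv:1805.01882.
\bibitem{Castro} G.~Castro, L.~Gualtieri, A.~Maselli, and P.~Pani, arXiv:2204.12510.
\bibitem{Valletta} A.~Valletta, F.~Crescimbeni, T.~Katagiri, F.~Pannarale, and P.~Pani, arXiv:2611.14628.
\bibitem{BGKerr} D.~Bini and A.~Geralico, arXiv:1806.08765.
\bibitem{BGspin} D.~Bini and A.~Geralico, arXiv:1806.03495.
\bibitem{Steinhoff} J.~Steinhoff, T.~Hinderer, T.~Dietrich, and F.~Foucart, arXiv:2103.06100.
\bibitem{Balivada} A.~Balivada, A.~Hegade K.~R., and N.~Yunes, arXiv:2604.21990.
\bibitem{BBL} L.~Blanchet, A.~Buonanno, and A.~Le~Tiec, Phys. Rev. D 87, 024030 (2013).
\bibitem{BD} D.~Bini and T.~Damour, Phys. Rev. D 90, 024039 (2014).
\bibitem{DJS} T.~Damour, P.~Jaranowski, and G.~Sch\"afer, Phys. Rev. D 77, 064032 (2008).
\bibitem{BDF} D.~Bini, T.~Damour, and G.~Faye, Phys. Rev. D 85, 124034 (2012).
\bibitem{GR} W.~D.~Goldberger and A.~Ross, Phys. Rev. D 81, 124015 (2010).
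\bibitem{Ross} A.~Ross, arXiv:1202.4750.
\bibitem{KS} B.~Kol and M.~Smolkin, Phys. Rev. D 85, 044029 (2012).
\bibitem{Levi} M.~Levi, Phys. Rev. D 82, 104004 (2010).
\bibitem{HS} J.~Hartung and J.~Steinhoff, Phys. Rev. D 83, 044008 (2011).
\bibitem{WT} L.~Wimmer and H.~Tagoshi, arXiv:2605.15160.
\bibitem{Blanchet} L.~Blanchet, Living Rev. Relativity 17, 2 (2014).
\bibitem{Gamba} R.~Gamba et al., arXiv:2307.15125.
\bibitem{BBF} L.~Blanchet, A.~Buonanno, and G.~Faye, Phys. Rev. D 84, 064041 (2011).
\bibitem{BMB} A.~Boh\'e, S.~Marsat, and L.~Blanchet, arXiv:1303.7412.
\bibitem{BFH} A.~Buonanno, G.~Faye, and T.~Hinderer, arXiv:1209.6349.
\end{thebibliography}

\end{document}
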